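\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\def\xbf{\mathbf{x}}
\def\ybf{\mathbf{y}}
\def\zbf{\mathbf{z}}
\def\sbf{\mathbf{s}}
\def\vbf{\mathbf{v}}
\def\wbf{\mathbf{w}}
\def\dbf{\mathbf{d}}
\def\rbf{\mathbf{r}}
\def\Rbf{\mathbf{R}}
\def\Fbf{\mathbf{F}}
\def\Ccal{\mathcal{C}}
\def\Rcal{\mathcal{R}}
\def\Dcal{\mathcal{D}}
\def\E{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Many-to-One Gaussian Interference Channel\\ to Within Two Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian interference channel in which $K$ users interfere with one further user. Its capacity region has been known to within a gap of order $K\log K$ bits per user. We determine the region to within $1.87$ bits per user per real channel use, for every $K$ and all channel gains. The achievable scheme stacks lattice codewords and splits each into a resolution component and a vestigial component. The split is linear, so the affected receiver knows the resolution component of the total interference and decodes only the rest. The converse turns an arbitrary code into a mixture of such stacks, using estimation errors at all noise levels and a coupling of uniform random variables. We also show that the linear deterministic model can overestimate the region by order $K \log K$ bits, so that better coding alone could not have closed the gap. The same tools give the capacity region of the one-to-many channel to within one bit.
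\end{abstract}

\section{Introduction}
A receiver in a large wireless network hears many interferers at once. With one interferer, the capacity region is known to within one bit \cite{etw}. With many, the structure of the codes matters: lattice codewords from different transmitters can add up to a single lattice point, which the receiver can remove without learning any of the individual messages.

The basic model for this effect is the {\em many-to-one} channel, in which $K$ transmitters disturb one receiver and no other interference occurs. Bresler, Parekh, and Tse \cite{bpt} approximated its capacity region by that of a linear deterministic channel. Their gap does not depend on the channel gains, but it is of order $K\log K$ bits per user. Their scheme has order $K$ layers, and in each layer it gives up order $\log K$ bits to make room for the {\em carries} produced by adding $K$ codewords. For a few dozen users the gap exceeds any rate of practical interest. To our knowledge it has remained open whether the region can be characterized within a gap independent of $K$.

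We give such a characterization, with a gap of less than two bits. Because the number of layers grows with $K$, we cannot afford to lose even a fraction of a bit per layer. The inner and outer bounds must therefore charge exactly the same price for carries.

For the inner bound we use nested linear codes, described in the terminology of the cooperative compute-and-forward strategy of Nokleby and Aazhang \cite{na}. They split a lattice codeword linearly into a {\em resolution} component and a {\em vestigial} component. The resolution component of a sum is the sum of the resolution components, and a receiver that is given it has only the vestigial component left to decode. In \cite{na} cooperating transmitters deliver the resolution information. Our transmitters cannot cooperate, so each one selects its codeword to have a resolution component agreed on in advance. The receiver then obtains the resolution component of the interference by addition. The losses of this scheme telescope across the layers.

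The main new step is a matching converse. We measure the extent to which a codebook occupies each signal level by a suitably averaged estimation error. We then prove that these occupancies obey, for arbitrary codes, the same carry rule as the lattice scheme.

\subsection{Related work}
The generalized degrees of freedom of the many-to-one and one-to-many channels were studied in \cite{bpt,jwv}. For the one-to-many channel, the gap in \cite{bpt} is of order $K$ for the interfering user. The sum capacity of the many-to-one channel is known when interference is weak enough to be treated as noise \cite{av,cj}. Closest to our result, Zhu and Gastpar \cite{zg} applied compute-and-forward \cite{ng} and obtained gaps independent of $K$ for symmetric channels under conditions on the gains. We treat all gains and the whole region.

The rate of a single layer of our scheme is the computation rate of Nam, Chung, and Lee \cite{ncl}, and the cancellation of a decoded sum appears in \cite{nazer}. Linear hashing of sums goes back to K\"orner and Marton \cite{km}. Our codes are nested linear codes in the sense of \cite{pp,lim}, and we analyze them by the method of \cite{yag}.

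The converse uses the relation between mutual information and minimum mean-square error (MMSE) \cite{gsv}, which was applied to two-user interference channels in \cite{bps}. It also uses the MMSE inequality behind Verd\'u and Guo's proof of the entropy power inequality \cite{vg}, the half-bit argument of Zamir and Erez \cite{ze}, and a coupling theorem of Wang and Wang \cite{ww}.

\subsection{Notation}
Vectors and matrices are set in bold, and $\xbf[a:b]$ consists of entries $a$ through $b$ of $\xbf$. Logarithms are to base two. We write $[x]^+=\max\{x,0\}$ and $\log^+x=[\log x]^+$, with $\log^+0=0$. For a vector $\rbf$ and a scalar $c$, the expression $[\rbf-c]^+$ is evaluated entry by entry. Sets of power levels are measured by
\begin{equation*}
\nu(E)=\frac{\log e}{2}\int_E\frac{dt}{t},\qquad\text{so that}\qquad \nu([a,b])=\frac12\log\frac ba .
\end{equation*}

\subsection{Organization}
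Section \ref{sect:prelim} defines the channel and the rate region, and Section \ref{sect:main} states the results. Section \ref{sect:lattice} develops the lattice decomposition, which Section \ref{sect:achievable} uses to prove the inner bound. Section \ref{sect:converse} proves the outer bound. Section \ref{sect:example} gives an example in which carries are expensive, and Section \ref{sect:conclusion} concludes. The appendices bound the number of layers and treat the one-to-many channel.

\section{Preliminaries}\label{sect:prelim}
\subsection{System model}
There are $K+1$ transmitter--receiver pairs, numbered $0,\dots,K$. Over $n$ channel uses the receivers observe
\begin{equation}\label{eqn:model}
\ybf_0=\xbf_0+\sum_{i=1}^K\xbf_i+\zbf_0,\qquad \ybf_i=\xbf_i+\zbf_i,\quad 1\le i\le K .
\end{equation}
The noises are independent, $\zbf_i\in\mathbb{R}^n$ is white Gaussian with variance $N_i>0$, and $N_0=1$. Every codeword of user $i$ satisfies $\norm{\xbf_i}^2\le nP_i$. The messages are independent and uniform. The capacity region $\Ccal$ is the closure of the set of rate vectors $\Rbf=(R_0,\dots,R_K)$ achievable with vanishing average probability of error.

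Any many-to-one channel with nonzero gains takes the form (\ref{eqn:model}) after its inputs and outputs are rescaled. Zero gains are trivial to handle, since they isolate a user or force its rate to zero. The rescaling also removes the phases of a complex channel. One complex channel use then amounts to two real ones, so all rates and gaps double.

We call $W_i=[N_i,P_i]$ the {\em window} of user $i$, and take it to be empty if $P_i\le N_i$. It consists of the power levels that transmitter $i$ can reach and receiver $i$ can resolve.

\subsection{Layered rate regions}
\begin{definition}\label{def:layering}
A {\em layering} consists of levels $0=t_0<t_1<\dots<t_L$ with $t_1\ge1$, and {\em tops} $\tau_{il}\in[0,P_i]$ for $0\le i\le K$ and $1\le l\le L$, such that
\begin{equation}\label{eqn:carry.rule}
\sum_{i=0}^K\tau_{il}\le t_l\qquad\text{for every } l .
\end{equation}
We also require that $\tau_{01}=0$, and that $\tau_{1l}=\dots=\tau_{Kl}=0$ whenever $\tau_{0l}>0$. The rate vector $\rbf$ of the layering is
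\begin{equation}\label{eqn:rates}
r_i=\sum_{l=1}^L\frac12\log^+\frac{\tau_{il}}{\max\{t_{l-1},N_i\}},\qquad 0\le i\le K .
\end{equation}
The region $\Rcal$ is the closed convex hull of the nonnegative vectors dominated by the rate vector of some layering.
\end{definition}

Layer $l$ is the interval $(t_{l-1},t_l]$. It belongs either to user $0$ or to the interferers. Within it, user $i$ {\em occupies} the levels $t$ with $\max\{t_{l-1},N_i\}<t\le\tau_{il}$, and $r_i$ is the $\nu$-measure of all the levels that user $i$ occupies. Condition (\ref{eqn:carry.rule}) is the carry rule. For instance, $K$ users who all occupy $(a,b]$ deny user $0$ the levels $(a,Kb]$. Appendix \ref{app:layers} shows that $L\le4K+4$ layers suffice, so $\Rcal$ has a finite-dimensional description.

For comparison, let $\Dcal$ be the closed convex hull of the nonnegative vectors satisfying
\begin{equation}\label{eqn:deterministic}
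r_0\le\nu(W_0\cap E),\qquad r_i\le\nu(W_i\setminus E),\quad 1\le i\le K,
\end{equation}
for some finite union of intervals $E$. Here each level goes either to user $0$ or to all of the interferers, and there are no carries. This is the capacity region of the linear deterministic model of \cite{bpt}, written for real-valued levels.

\section{Main Results}\label{sect:main}
\subsection{Upper bound}
No code does much better than a mixture of layerings.
\begin{theorem}\label{thm:upper}
If $\Rbf\in\Ccal$, then $[\Rbf-0.87]^+\in\Rcal$.
\end{theorem}

\subsection{Achievable rates}
Conversely, lattice codes realize any layering at a cost that does not depend on the number of layers.
\begin{theorem}\label{thm:achievable}
If $\rbf\in\Rcal$, then $[\rbf-1]^+\in\Ccal$.
\end{theorem}
Together the two theorems give our main result.
\begin{corollary}
For every $K$ and all powers and noise variances, the inner bound of Theorem \ref{thm:achievable} and the outer bound of Theorem \ref{thm:upper} differ by at most $1.87$ bits per user.
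\end{corollary}

\subsection{The cost of carries}
The simpler region $\Dcal$ cannot take the place of $\Rcal$.
\begin{theorem}\label{thm:separation}
For every even $K\ge32$ there are a many-to-one channel and a vector $\rbf\in\Dcal$ such that every $\Rbf\in\Ccal$ satisfies
\begin{equation*}
\max_{0\le i\le K}\,(r_i-R_i)\ge\frac K{64}\log\frac K2-1 .
\end{equation*}
\end{theorem}
The order $K\log K$ in \cite{bpt} is therefore the true worst-case error of the deterministic model.

Carries do not arise in the {\em one-to-many} channel
\begin{equation}\label{eqn:one.to.many}
\ybf_0=\xbf_0+\zbf_0,\qquad\ybf_i=\xbf_i+\xbf_0+\zbf_i,\quad1\le i\le K,
\end{equation}
where powers, noise variances, and windows are defined as before. Let $\Ccal'$ be its capacity region.
\begin{theorem}\label{thm:one.to.many}
If $\Rbf\in\Ccal'$, then $[\Rbf-\frac12]^+\in\Dcal$. If $\rbf\in\Dcal$, then $[\rbf-\frac12]^+\in\Ccal'$.
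\end{theorem}

\section{Lattice Codes}\label{sect:lattice}
\subsection{Resolution and vestigial components}
Fix $\Delta>0$ and a prime $q$. The lattice $\Delta\mathbb{Z}^n$, taken modulo $q\Delta\mathbb{Z}^n$, is a copy of $\mathbb{F}_q^n$. Draw $\Fbf$ uniformly from the invertible $n\times n$ matrices over $\mathbb{F}_q$, and define the coordinates of $\xbf\in\Delta\mathbb{Z}^n$ by
\begin{equation*}
c(\xbf)=\Fbf^{-1}(\xbf/\Delta \bmod q).
\end{equation*}
As in \cite{na}, we divide the columns of $\Fbf$ into two groups. The coordinates along the first $k$ columns form the {\em resolution component} $\rho_k(\xbf)=c(\xbf)[1:k]$. The other $n-k$ coordinates form the {\em vestigial component}. The split is linear:
\begin{equation}\label{eqn:linear}
\rho_k(\xbf+\xbf')=\rho_k(\xbf)+\rho_k(\xbf')\quad\text{in }\mathbb{F}_q^k .
\end{equation}
Since $\rho_k(\xbf)$ is a prefix of $\rho_{k'}(\xbf)$ for $k\le k'$, different users may split the same matrix at different columns.

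\subsection{Decoding and prescribing a component}
A long resolution component lets a receiver recover the vestigial one. A short one is nearly uniform, and so can be prescribed. These are the usual Slepian--Wolf and leftover-hash properties.
\begin{lemma}\label{lem:hash}
Let $X$ take values in a subset of $\Delta\mathbb{Z}$ of diameter less than $q\Delta$. Let $(\xbf,\ybf)$ consist of $n$ independent copies of a pair $(X,Y)$, independent of $\Fbf$. Suppose that $\frac kn\log q\to R$.
\begin{enumerate}
\item[(a)] If $R>H(X|Y)$, then $\xbf$ can be recovered from $(\Fbf,\rho_k(\xbf),\ybf)$ with vanishing probability of error.
\item[(b)] If $R<H(X)$, then the total variation distance between $(\Fbf,\rho_k(\xbf))$ and $(\Fbf,\mathbf{u})$ vanishes, where $\mathbf{u}$ is uniform on $\mathbb{F}_q^k$ and independent of $\Fbf$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Distinct values of $\xbf/\Delta$ are distinct modulo $q$, and $\Fbf^{-1}$ maps their difference to a uniform nonzero vector. They therefore share a resolution component with probability $(q^{n-k}-1)/(q^n-1)\le q^{-k}$. Let $\epsilon>0$ be small.

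For (a), list the sequences whose conditional probability given $\ybf$ is at least $2^{-n(H(X|Y)+\epsilon)}$. The list contains $\xbf$ with probability tending to one. Another entry has the same resolution component with probability at most $2^{n(H(X|Y)+\epsilon)}q^{-k}\to0$.

For (b), condition $\xbf$ on a typical set, so that no value has probability above $\beta=2^{-n(H(X)-\epsilon)}$. This changes its law by a vanishing amount. Averaged over $\Fbf$, the collision probability of $\rho_k(\xbf)$ is then at most $q^{-k}+\beta$. By the Cauchy--Schwarz inequality, the distance from uniform is at most $\frac12\sqrt{q^k\beta}\to0$.
\end{IEEEproof}

\section{Layered Computation: Encoding Strategy and Achievable Rate}\label{sect:achievable}
Each transmitter sends one lattice point per layer. Receiver $0$ removes the layers from the top down, decoding only the sum of the points in each. It treats the first layer as noise.

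\begin{IEEEproof}[Proof of Theorem \ref{thm:achievable}]
The set of $\rbf\ge0$ with $[\rbf-1]^+\in\Ccal$ is closed and convex, and it contains every nonnegative vector dominated by one of its members. It therefore suffices to treat the rate vector of a single layering.

{\bf Power allocation:} Replace every $\tau_{il}$ by $\min\{\tau_{il},P_i/2\}$. User $i$ loses only levels in $(P_i/2,P_i]$, so $r_i$ falls by at most half a bit. Call $(i,l)$ {\em active} if now $\tau_{il}>\max\{t_{l-1},N_i\}$. Give each active pair the power
\begin{equation*}
p_{il}=\frac{\tau_{il}}{t_l}\,(t_l-t_{l-1}),
\end{equation*}
and set $p_{il}=0$ otherwise. By (\ref{eqn:carry.rule}), layer $l$ has total power at most $t_l-t_{l-1}$, so the layers below it have total power at most $t_{l-1}$. If $l$ is the highest active layer of user $i$, then that user's power is at most $\tau_{il}+t_{l-1}<2\tau_{il}\le P_i$.

Put $v_1=0$. For $l\ge2$ and for active pairs $(i,l)$, respectively, put
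\begin{equation*}
v_l=\left(\frac1{t_l-t_{l-1}}+\frac1{1+t_{l-1}}\right)^{-1},\qquad
v_{il}=\left(\frac1{p_{il}}+\frac1{N_i+\sum_{j<l}p_{ij}}\right)^{-1}.
\end{equation*}
Once the higher layers are removed, these bound the errors of linear estimation of layer $l$ at receivers $0$ and $i$. We will show that each active pair can carry the rate
\begin{equation}\label{eqn:layer.rate}
R_{il}=\frac12\log^+\frac{p_{il}}{\max\{v_l,v_{il}\}} .
\end{equation}
Pairs with $R_{il}=0$ stay silent, which only lowers the estimation errors. Fix $\eta>0$ with $2\eta<R_{il}$ for all remaining pairs.

{\bf Encoding:} For each remaining pair, take an independent $\mathcal{N}(0,p_{il})$ variable. Replace it by zero if its magnitude exceeds $1/\Delta$, and round it toward zero to a point $X_{il}\in\Delta\mathbb{Z}$. Then $X_{il}$ has mean zero and variance at most $p_{il}$. Let $S_l=\sum_iX_{il}$, and let $Y_{il}$ be the output of receiver $i$ with the layers above $l$ removed. For small enough $\Delta$,
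\begin{align}
H(X_{il})+\log\Delta&>\tfrac12\log(2\pi e\,p_{il})-\eta,\label{eqn:h1}\\
H(X_{il}|Y_{il})+\log\Delta&<\tfrac12\log(2\pi e\,v_{il})+\eta\qquad(i\ge1),\label{eqn:h2}\\
H(S_l|Y_{0l})+\log\Delta&<\tfrac12\log(2\pi e\,v_l)+\eta\qquad(l\ge2).\label{eqn:h3}
\end{align}
Here (\ref{eqn:h1}) is the standard limit for the entropy of a finely quantized Gaussian. For (\ref{eqn:h3}), let $U$ be independent and uniform on $[-\Delta/2,\Delta/2]$. The left side equals $h(S_l+U|Y_{0l})$, which is at most $\frac12\log(2\pi e(v_l+\Delta^2/12))$. The same argument gives (\ref{eqn:h2}).

Choose a prime $q>2(K+1)/\Delta^2$ and draw one matrix $\Fbf$ for all users. Choose integers $k_{il}\le k'_{il}$ such that
\begin{equation*}
\frac{k_{il}}n\log q\to\frac12\log\big(2\pi e\max\{v_l,v_{il}\}\big)-\log\Delta+\eta,\qquad
\frac{k'_{il}-k_{il}}n\log q\to R_{il}-2\eta .
\end{equation*}
Draw independent uniform vectors $\dbf_{il}\in\mathbb{F}_q^{k_{il}}$ and reveal them to everyone. User $i$ splits its message into parts $\wbf_{il}\in\mathbb{F}_q^{k'_{il}-k_{il}}$. It draws $\xbf_{il}$ from the law of $n$ independent copies of $X_{il}$, conditioned on
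\begin{equation}\label{eqn:encoding}
c(\xbf_{il})[1:k'_{il}]=(\dbf_{il},\wbf_{il}),
\end{equation}
taking $\xbf_{il}=\mathbf{0}$ if this event has probability zero. It transmits $\xbf_i=\sum_l\xbf_{il}$. Thus $\xbf_{il}$ has resolution component $\dbf_{il}$, and the message lies in its vestigial component.

{\bf Decoding:} Receiver $0$ treats the nonempty layers in the order $l=L,\dots,2$. Let $k_l$ be the least $k_{il}$ among the users transmitting in layer $l$. By (\ref{eqn:linear}), the sum $\sbf_l=\sum_i\xbf_{il}$ has the known resolution component
\begin{equation*}
\rho_{k_l}(\sbf_l)=\sum_i\dbf_{il}[1:k_l].
\end{equation*}
The receiver recovers $\sbf_l$ with the decoder of Lemma \ref{lem:hash}(a) and subtracts it. In a layer of user $0$ we have $\sbf_l=\xbf_{0l}$, which gives $\wbf_{0l}$. Each receiver $i\ge1$ likewise recovers its own points $\xbf_{il}$, for $l=L,\dots,1$, using $\dbf_{il}$.

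{\bf Probability of error:} Consider first an auxiliary experiment in which the $\xbf_{il}$ are drawn without conditioning and (\ref{eqn:encoding}) defines $(\dbf_{il},\wbf_{il})$. By (\ref{eqn:h2}), (\ref{eqn:h3}), and Lemma \ref{lem:hash}(a), all decoding steps succeed with probability tending to one. By the law of large numbers, the power constraints also hold with probability tending to one.

In this experiment the pairs $(\dbf_{il},\wbf_{il})$ are independent given $\Fbf$. By (\ref{eqn:h1}) and Lemma \ref{lem:hash}(b), their joint law with $\Fbf$ is at vanishing total variation distance from the law in the actual scheme. Given these variables, everything else has the same conditional law in both experiments. The actual scheme therefore also succeeds, and meets the power constraints, with probability tending to one. Fix good values of $\Fbf$, the $\dbf_{il}$, and the encoders' randomness, and replace any codeword that violates its power constraint by zero. This gives a deterministic code. Letting $\eta\to0$, user $i$ achieves $\sum_lR_{il}$.

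{\bf Total rate:} Fix $i$ and let $N=\max\{1,N_i\}$. For an active pair $(i,l)$ write
\begin{equation*}
a=t_{l-1},\quad b=t_l,\quad a'=\max\{a,N_i\},\quad\tau=\tau_{il},\quad p=p_{il}.
\end{equation*}
Its term in (\ref{eqn:rates}) is $\frac12\log(\tau/a')$. If $l=1$, then $p=\tau$ and $R_{il}=\frac12\log(1+\tau/N_i)$, so nothing is lost. If $l\ge2$, then $N\le a'<b$, and we claim that
\begin{equation}\label{eqn:claim}
\frac p{\max\{v_l,v_{il}\}}\ge\frac\tau b\cdot\frac{b+N}{a'+N}.
\end{equation}
Note that $(b+x)/(a'+x)$ decreases in $x\ge0$. The bound for $v_l$ follows from $p/v_l=\frac\tau b\cdot\frac{b+1}{a+1}$. For $v_{il}$ there are two cases. If $a\ge N_i$, then
\begin{equation*}
\frac p{v_{il}}\ge1+\frac\tau b\cdot\frac{b-a}{a+N_i}\ge\frac\tau b\cdot\frac{b+N_i}{a+N_i}.
\end{equation*}
If $a<N_i$, then user $i$ has no lower active layer and $p\ge\tau-a>\tau-N_i$. Hence $p/v_{il}=1+p/N_i\ge\tau/a'$. Both cases give (\ref{eqn:claim}), and so
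\begin{equation*}
R_{il}\ge\frac12\log\frac\tau{a'}-\frac12\left[\log\Big(1+\frac N{a'}\Big)-\log\Big(1+\frac Nb\Big)\right].
\end{equation*}
The intervals $(a',b]$ are disjoint subsets of $[N,\infty)$, on which $\log(1+N/t)$ decreases from $1$ to $0$. The bracketed terms therefore sum to at most one, for a loss of half a bit. Adding the half bit lost in the power allocation gives $\sum_lR_{il}\ge r_i-1$.
\end{IEEEproof}

\section{Establishing the Upper Bound}\label{sect:converse}
We first bound the rates of an arbitrary code by integrals over levels. We then prove the carry rule, and finally read off a layering from each level set of the integrands.

\subsection{Occupancy}
Let $\xbf\in\mathbb{R}^n$ be a random vector with finite second moment, and let $\zbf$ be an independent standard Gaussian vector. Define
\begin{equation*}
m_\xbf(t)=\frac1n\E\norm{\xbf-\E[\xbf\,|\,\xbf+\sqrt t\,\zbf]}^2,\qquad\phi_\xbf(t)=\frac{m_\xbf(t)}t .
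\end{equation*}
Using the observation itself as the estimate shows that $0\le\phi_\xbf\le1$. We regard $\phi_\xbf(t)$ as the fraction of level $t$ occupied by $\xbf$. The vector identity of Guo, Shamai, and Verd\'u \cite{gsv}, written in terms of the noise variance, states that
\begin{equation}\label{eqn:immse}
\frac1nI(\xbf;\xbf+\sqrt t\,\zbf)=\int_t^\infty\phi_\xbf\,d\nu .
\end{equation}

\begin{lemma}\label{lem:rates}
Let $\xbf,\vbf,\zbf$ be independent, where $\E\norm\xbf^2\le nP$ and $\vbf$ has finite second moment. Let $W=[N,P]$, taken to be empty if $P\le N$. Then
\begin{align}
\frac1nI(\xbf;\xbf+\sqrt N\zbf)&\le\frac12+\int_W\phi_\xbf\,d\nu,\label{eqn:own}\\
\frac1nI(\xbf;\xbf+\vbf+\sqrt N\zbf)&\le\frac12+\int_W(1-\phi_\vbf)\,d\nu.\label{eqn:victim}
\end{align}
\end{lemma}
\begin{IEEEproof}
Through Gaussian noise of variance at least $P$, the vector $\xbf$ conveys at most $n/2$ bits, with or without $\vbf$. This settles the case $P\le N$, and with (\ref{eqn:immse}) it gives (\ref{eqn:own}). For $P>N$ it also gives
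\begin{equation*}
h(\xbf+\vbf+\sqrt N\zbf)\le h(\xbf+\vbf+\sqrt P\zbf)\le h(\vbf+\sqrt P\zbf)+\frac n2 .
\end{equation*}
Subtract $h(\vbf+\sqrt N\zbf)$ from both ends. Then (\ref{eqn:victim}) follows from (\ref{eqn:immse}) and the identity
\begin{equation*}
h(\vbf+\sqrt t\,\zbf)=I(\vbf;\vbf+\sqrt t\,\zbf)+\frac n2\log(2\pi et).
\end{equation*}
\end{IEEEproof}

From now on $\xbf_1,\dots,\xbf_K$ are independent and $\sbf=\xbf_1+\dots+\xbf_K$. We abbreviate the subscript $\xbf_i$ to $i$. The next inequality is the one used in \cite{vg}.
\begin{lemma}\label{lem:superadditive}
For every $A\subseteq\{1,\dots,K\}$ and all $u_i\ge0$,
\begin{equation*}
m_\sbf\Big(\sum_{i\in A}u_i\Big)\ge\sum_{i\in A}m_i(u_i).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Give an estimator each $\xbf_i$, $i\in A$, in independent Gaussian noise of variance $u_i$, and give it the other $\xbf_i$ exactly. The $\xbf_i$ remain independent given these observations, so its MMSE for $\sbf$ is the right side. The left side is the MMSE given only the sum of the observations.
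\end{IEEEproof}

\subsection{The carry rule}
By Lemma \ref{lem:superadditive}, if user $i$ occupies level $u_i$, then $\sbf$ occupies level $\sum_iu_i$. To match (\ref{eqn:carry.rule}), we need $\sbf$ to occupy {\em every} level between $\max_iu_i$ and $\sum_iu_i$. We obtain this for the averaged occupancy
\begin{equation*}
\psi_\xbf(t)=\frac2{t^2}\int_0^tm_\xbf(u)\,du .
\end{equation*}
This function is continuous and takes values in $[0,1]$. If $U$ is uniform on $[0,t]$, then $\E\,m_\xbf(U)=t\psi_\xbf(t)/2$. Differentiation gives $\phi_\xbf(t)=\psi_\xbf(t)+t\psi_\xbf'(t)/2$ almost everywhere. Hence, for $0<a<b$,
\begin{equation}\label{eqn:averaging}
\left|\int_a^b(\phi_\xbf-\psi_\xbf)\,d\nu\right|=\frac{\log e}4\,|\psi_\xbf(b)-\psi_\xbf(a)|\le\frac{\log e}4 .
\end{equation}
Averaging thus costs a constant per window, however many layers the window contains.

We use the following case of the joint mixability theorem for monotone densities.
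\begin{lemma}[Wang and Wang \cite{ww}]\label{lem:mix}
Consider finitely many probability distributions. Suppose that the $j$th has support $[0,b_j]$, a nonincreasing density on that support, and mean $e_j$. If
\begin{equation*}
\max_jb_j\le\sum_je_j\le\sum_jb_j-\max_jb_j,
\end{equation*}
then there exist jointly distributed random variables with these marginals whose sum is almost surely constant.
\end{lemma}

\begin{lemma}[Carry rule]\label{lem:carry}
Let $t>0$, $\theta\ge0$, and $A\subseteq\{1,\dots,K\}$. Suppose that the levels $u_i\in(0,t]$, $i\in A$, satisfy $\psi_i(u_i)>\theta$ and $\sum_{i\in A}u_i\ge t$. Then $\psi_\sbf(t)>\theta$.
\end{lemma}
\begin{IEEEproof}
Shrink $A$ to a minimal set for which $\sigma=\sum_{i\in A}u_i$ is at least $t$. If $\sigma=t$, let $U$ be uniform on $[0,1]$. Applying Lemma \ref{lem:superadditive} to the numbers $u_iU$ and taking expectations gives $t\psi_\sbf(t)\ge\sum_{i\in A}u_i\psi_i(u_i)>\theta t$.

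Suppose now that $\sigma>t$. Then $|A|\ge2$. Fix any $j\in A$. By minimality, $u_j<t$ and $\sigma-u_j<t$. Define
\begin{equation*}
\lambda=\frac{t-u_j}{\sigma-u_j}\in(0,1),\qquad
f=\frac1\lambda\left(\frac1t\,\mathbf{1}_{[0,t]}-\frac{1-\lambda}{u_j}\,\mathbf{1}_{[0,u_j]}\right),
\end{equation*}
and note that $\lambda\sigma+(1-\lambda)u_j=t$. Since $\sigma-u_j<t$, we have $1-\lambda<u_j/t$. Thus $f$ is a positive, nondecreasing probability density on $[0,t]$. Its mean is $(t-(1-\lambda)u_j)/(2\lambda)=\sigma/2$.

Apply Lemma \ref{lem:mix} to the uniform distributions on $[0,u_i]$, $i\in A$, together with the nonincreasing density $x\mapsto f(t-x)$ on $[0,t]$. The means add up to $\sigma/2+(t-\sigma/2)=t$. The longest support has length $t$, and the other lengths add up to $\sigma>t$, so the hypothesis holds. The constant sum must equal $t$. We therefore obtain variables $U_i$, uniform on $[0,u_i]$, such that $\sum_{i\in A}U_i$ has density $f$.

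The uniform distribution on $[0,t]$ is the mixture of $f$, with weight $\lambda$, and the law of $U_j$, with weight $1-\lambda$. By Lemma \ref{lem:superadditive},
\begin{align*}
t\psi_\sbf(t)&=2\lambda\,\E\,m_\sbf\Big(\sum_{i\in A}U_i\Big)+2(1-\lambda)\,\E\,m_\sbf(U_j)\\
&\ge\lambda\sum_{i\in A}u_i\psi_i(u_i)+(1-\lambda)u_j\psi_j(u_j)\\
&>\theta\big(\lambda\sigma+(1-\lambda)u_j\big)=\theta t .
\end{align*}
\end{IEEEproof}

\subsection{From codes to layerings}
\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Take a sequence of codes achieving $\Rbf$, and let $\xbf_i$ be the codeword of user $i$. Fano's inequality, Lemma \ref{lem:rates}, and (\ref{eqn:averaging}) give
\begin{equation}\label{eqn:fano}
R_0\le\int_{W_0}(1-\psi_\sbf)\,d\nu+0.87,\qquad R_i\le\int_{W_i}\psi_i\,d\nu+0.87\quad(i\ge1)
\end{equation}
for large $n$, because $\frac12+\frac14\log e<0.87$. Fix such an $n$. For $\theta\in[0,1]$ define a vector $\rbf(\theta)$ by
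\begin{equation*}
r_0(\theta)=\nu\{t\in W_0:\psi_\sbf(t)\le\theta\},\qquad r_i(\theta)=\nu\{t\in W_i:\psi_i(t)>\theta\}.
\end{equation*}
The integrals in (\ref{eqn:fano}) are the entries of $\int_0^1\rbf(\theta)\,d\theta$. Since $\Rcal$ is closed and convex, it suffices to prove that $\rbf(\theta)\in\Rcal$ for each $\theta$.

Fix $\theta$ and $\epsilon>0$. For $i\ge1$, the continuity of $\psi_i$ lets us choose a finite union of closed intervals
\begin{equation*}
B_i\subseteq\{t\in W_i:\psi_i(t)>\theta\}\qquad\text{with}\qquad\nu(B_i)\ge r_i(\theta)-\epsilon .
\end{equation*}
Let $\tau_i(t)$ be the largest element of $B_i\cap[0,t]$, or zero if there is none. Define the set of free levels
\begin{equation*}
G=\Big\{t\ge1:\sum_{i=1}^K\tau_i(t)<t\Big\}.
\end{equation*}
It has two properties. First, $G$ meets no $B_i$, since $\tau_i(t)=t$ on $B_i$. Second, $G$ contains every $t\ge1$ with $\psi_\sbf(t)\le\theta$. Indeed, if $t\ge1$ is not in $G$, then Lemma \ref{lem:carry} applies to the nonzero numbers $\tau_i(t)$ and gives $\psi_\sbf(t)>\theta$.

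The function $\sum_i\tau_i$ is bounded, nondecreasing, right-continuous, and piecewise linear with finitely many pieces. So $G$ is a finite union of nondegenerate intervals, whose endpoints we write as
\begin{equation*}
1\le a_1<b_1\le a_2<b_2\le\dots\le a_J<b_J=\infty .
\end{equation*}
Letting $t$ decrease to $a_j$ within $G$ shows that $\sum_i\tau_i(a_j)\le a_j$. Set $b_0=0$, and replace $b_J$ by a finite number larger than $a_J$ and $P_0$. We form a layering as follows.
\begin{itemize}
\item Each nonempty interval $(b_{j-1},a_j]$ is a layer of the interferers, with tops $\tau_i(a_j)$.
\item Each interval $(a_j,b_j]$ is a layer of user $0$, with top $\min\{b_j,P_0\}$.
\end{itemize}
This satisfies Definition \ref{def:layering}. By the first property, user $i\ge1$ occupies all but finitely many points of $B_i$, so its rate is at least $r_i(\theta)-\epsilon$. User $0$ has rate $\nu(G\cap W_0)$, which is at least $r_0(\theta)$ by the second property. Letting $\epsilon\to0$ gives $\rbf(\theta)\in\Rcal$.
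\end{IEEEproof}

\section{An Example with Many Carries}\label{sect:example}
In the following channel, half of the interferers force many changes of layer, and the other half make each change expensive.

\begin{IEEEproof}[Proof of Theorem \ref{thm:separation}]
Let $k=K/2\ge16$, $\epsilon=1/k$, and $T=k^k$. For $1\le j\le k$ put
\begin{equation*}
O_j=[T^{2j-2},T^{2j-1}],\qquad E_j=[T^{2j-1},T^{2j}].
\end{equation*}
We ignore the endpoints of these intervals, which have measure zero. User $0$ and $k$ {\em long} users have the window $[1,T^{2k}]$. The $j$th of $k$ {\em short} users has the window $O_j$. Assign weight $1$ to user $0$, weight $(1-\epsilon)/k$ to each long user, and weight $2\epsilon$ to each short user. The weights sum to less than $4$.

The weighted sum rate of a layering is $\int w\,d\nu$, where $w(t)$ is the total weight of the users occupying level $t$. We have $w\le1+\epsilon$ on $O_j$ and $w\le1$ on $E_j$. Let $\rbf\in\Dcal$ meet (\ref{eqn:deterministic}) with equality for $E=\bigcup_jE_j$. Its weighted sum is the integral of these upper bounds. We show that every layering falls short of them by at least $\frac18\log k$ on each $O_j\cup E_j$.

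If $w\le1$ throughout $O_j$, or $w\le1-\epsilon$ throughout $E_j$, then the shortfall is at least $\frac\epsilon2\log T=\frac12\log k$. Otherwise there are $u\in O_j$ with $w(u)>1$ and $v\in E_j$ with $w(v)>1-\epsilon$. Then $u$ is occupied by more than $k-2\ge\sqrt k$ long users, and $v$ is occupied by user $0$. Let $t_l$ be the upper end of the layer containing $u$. We have $t_l<v$, and $\sqrt k\,u\le t_l$ by (\ref{eqn:carry.rule}). The interval $(t_l/\sqrt k,t_l]$ therefore lies in that layer and in $O_j\cup E_j$. By (\ref{eqn:carry.rule}), each of its levels is occupied by fewer than $\sqrt k$ interferers, each of weight at most $2/k$. So $w\le\frac12$ on a set of measure $\frac14\log k$, and the shortfall is at least $\frac18\log k$.

Every point of $\Rcal$ thus has a weighted sum at least $\frac k8\log k$ below that of $\rbf$. Some entry of it is then at least $\frac k{32}\log k$ below the corresponding entry of $\rbf$. Theorem \ref{thm:upper} completes the proof.
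\end{IEEEproof}

\section{Conclusion}\label{sect:conclusion}
We have characterized the capacity region of the many-to-one Gaussian interference channel to within $1.87$ bits per user, uniformly in the channel gains and the number of users. The region differs from the deterministic one by a single rule: a layer must extend up to the sum of the tops of the signals in it. Lattice codes with prescribed resolution components attain this rule, and the averaged estimation errors of every code obey it.

We have not optimized the constant, and the exact capacity region remains unknown. Lemma \ref{lem:carry} holds for any sum of independent random vectors with finite second moments, so it may also yield gaps independent of the network size in other problems where many codewords add at one receiver.

\appendices
\section{The Number of Layers}\label{app:layers}
\begin{lemma}
The region $\Rcal$ is unchanged if layerings are required to have $L\le4K+4$.
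\end{lemma}
\begin{IEEEproof}
Both regions are determined by their largest weighted sum rates for nonnegative weights. Fix such weights and a layering. Suppose that $2\le l<L$ and that $(t_{l-1},t_{l+1})$ contains none of the numbers $N_i,P_i$. Then each user with positive rate in layer $l$ or $l+1$ has a window containing both layers.

Of these two layers, let $(a,b]$ be the one with the larger weighted rate per unit of $\nu$. Write the tops of its users with positive rate as $ax_i$, so that $\sum_ix_i\le b/a$. Define $\gamma>1$ by $(b/a)^\gamma=t_{l+1}/t_{l-1}$. Merge the two layers, giving these users the tops $t_{l-1}x_i^\gamma$ and all others the top zero. Since $\sum_ix_i^\gamma\le(b/a)^\gamma$, the new tops sum to at most $t_{l+1}$, and the result is a layering. The merged layer has the same weighted rate per unit of $\nu$ as $(a,b]$, so the weighted sum rate does not decrease.

When no merger is possible, each of the pairs of layers $(2,3),(4,5),\dots$ has one of the numbers $N_i,P_i$ in its interior. That number cannot be $N_0=1$, so there are at most $2K+1$ pairs. Hence $L\le4K+4$.
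\end{IEEEproof}

\section{The One-to-Many Channel}
\begin{IEEEproof}[Proof of Theorem \ref{thm:one.to.many}]
For the channel (\ref{eqn:one.to.many}), Fano's inequality and Lemma \ref{lem:rates} give
\begin{equation*}
R_0\le\frac12+\int_{W_0}\phi_{\xbf_0}\,d\nu+o(1),\qquad R_i\le\frac12+\int_{W_i}(1-\phi_{\xbf_0})\,d\nu+o(1).
\end{equation*}
These integrals are the averages over $\theta\in[0,1]$ of the bounds in (\ref{eqn:deterministic}) with $E=\{t:\phi_{\xbf_0}(t)>\theta\}$. Within the windows, each such set can be approximated in $\nu$-measure by finite unions of intervals. This proves the first claim.

For the second claim it suffices to treat one set $E$, and we may assume that $E\subseteq W_0$. All users superpose independent Gaussian codebooks. For each maximal interval of $E$, with endpoints $a<b$, user $0$ sends a layer of power $b-a$ and rate $\frac12\log\frac{b+N_0}{a+N_0}$. Receiver $0$ decodes these layers from the top down. The losses relative to $\nu(E)$ telescope, as in Section \ref{sect:achievable}, to at most half a bit.

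User $i\ge1$ discards the lowest part of $W_i\setminus E$ of total length $N_i$, and stays silent if nothing remains. The discarded set lies in $[N_i,\infty)$, so its $\nu$-measure is at most $\frac12$. For each remaining interval, with endpoints $a<b$, the user sends a layer of power $b-a$ and rate $\frac12\log(b/a)$. All power constraints hold.

Receiver $i$ decodes its own layers and those of user $0$ from the top down, stopping after its own lowest layer. When it decodes a layer $[a,b]$, the lower layers and the discarded set are disjoint subsets of $[0,a]$, apart from endpoints. Since the discarded set has length $N_i$, noise and interference together have power at most $a$. Every rate below $\frac12\log(b/a)$ is therefore decodable, which proves the claim.
\end{IEEEproof}

\end{document}
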